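\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{m-1}}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\z}{\mathbf z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Non-local phase transitions with moving wells]{Non-local phase transitions with moving wells:\\ the sharp-interface limit by rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Gamma-convergence theorem of Davoli and Tasso for non-local phase transitions with a space-dependent double-well potential. The lower bound follows by rearranging the phase variable with respect to a test function. The upper bound uses finitely many almost optimal profiles, joined discontinuously. Neither the existence nor the regularity of optimal profiles is needed. Integrable and non-integrable kernels are treated together, assuming only a finite first moment, and the potential need not be differentiable. We also show that the upper bound requires a condition on the boundary of the domain, which the original statement leaves out.
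\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Diffuse-interface energies describe the boundary between two phases as a layer of small thickness $\ep$. In the model studied here, spatial variations are penalized by a long-range interaction, and the pure phases change from point to point, as happens under a prescribed non-uniform temperature. For a bounded open set $\Omega\subset\R^m$, the energy is
\begin{equation}\label{e:intro}
F_\ep(u;\Omega):=\frac1{4\ep}\int_{\Omega\times\Omega}\frac1{\ep^m}J\Big(\frac{x'-x}{\ep}\Big)|u(x')-u(x)|^2\,dx'dx+\frac1\ep\int_\Omega W(x,u(x))\,dx,
\end{equation}
where $J\ge0$ is an even kernel and $W(x,\cdot)\ge 0$ vanishes at two wells $z_1(x)<z_2(x)$. The main result of Davoli and Tasso \cite{DT} is that $F_\ep$ Gamma-converges to an anisotropic perimeter. Its density at $x$ is the least energy of a one-dimensional transition for the frozen potential $W(x,\cdot)$. The purpose of this paper is to prove that result by elementary means.

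\subsection{Previous contributions and relevant works}
For gradient energies, the sharp-interface limit with fixed wells is classical \cite{Mod}, and moving wells are treated in \cite{Bou,CG,CDP}. For \eqref{e:intro} with $W$ independent of $x$, the limit was found by Alberti and Bellettini \cite{AB2}; see \cite{Cal} for more singular kernels. Their surface tension is given by a periodic cell problem, which is shown in \cite{AB1} to have one-dimensional solutions. Alberti \cite{Alb} later gave a direct proof of this fact by a multidimensional increasing rearrangement. That is the closest precedent for our lower bound.

In \cite{DT}, the lower bound is obtained from an asymptotic calibration, built on the conjugate functional of \cite{AB1}, together with the locality defects and $\ep$-traces of \cite{AB2}. The upper bound glues exact optimal profiles. To this end the profiles are shown to be continuous, and a family depending H\"older continuously on $x$ is selected through a comparison principle and the Fefferman--Shvartsman theorem \cite{FS}.

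Peng \cite{Pen} has recently studied fixed wells with $x$-dependent kernels. His recovery sequence avoids any regular selection: he cuts off the tails of almost optimal profiles and distributes finitely many of them over polyhedral faces by Vitali's theorem. Our upper bound shares these two devices. His identification of the surface tension relies on \cite{AB1,AB2}.

\subsection{Main results of the paper}
Theorem \ref{t:main} gives compactness and Gamma-convergence when $\int J(h)|h|\,dh<\infty$, the potential is continuous with at least linear growth, and the wells are $\alpha$-H\"older continuous with $\alpha>\frac12$. These assumptions include those of both \cite[Theorem 2.7]{DT} and \cite[Theorem 2.8]{DT}. The restriction $\eta<\alpha^2$ on singularities $|h|^{-m-\eta}$ disappears, as does the invertibility of $t\mapsto\partial_tW(x,t)+t$. The singularity $|h|^{-m}$, left open in \cite{DT}, is covered.

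Two points about the scope should be made. First, \cite{DT} states no assumption on $\partial\Omega$, and without one the upper bound is false (Remark \ref{r:slit}). We prove it for Lipschitz domains and, more generally, whenever the polyhedral approximation used in \cite{DT} is available (Remark \ref{r:approx}). Second, the H\"older selection theorem \cite[Theorem 2.6]{DT}, which serves there as the tool for the upper bound, is neither used nor reproved here.

Our proof uses no earlier theorem on phase transitions. We cite only textbook facts on measures and $BV$ functions.

\subsection{The Gamma-liminf analysis}
As in the blow-up method of Fonseca and M\"uller \cite{FM}, we estimate the density of the limiting energy at a point of the interface with normal $\xi$. We take a test function $\varphi$ concentrated there and rearrange $u_\ep$ increasingly with respect to the measure $\ep^{-1}\varphi\,dx$. An integration by parts shows that, in the limit, translating $u_\ep$ by $\ep h$ translates its rearrangement by $h\cdot\xi$. Since rearrangement decreases $L^2$-distances, Fatou's lemma bounds the density from below by the energy of a one-dimensional profile. The functions $u_\ep$ are never made periodic or matched to boundary data, so no cell problem appears.

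\subsection{The construction of recovery sequences}
When $J$ has a finite first moment, a jump costs at most a constant times its total variation. Profiles can therefore be joined without any continuity. We cover most of the reduced boundary by finitely many small balls, put one planar profile in each ball, and keep the sharp interface elsewhere. This works directly for sets of finite perimeter. The H\"older continuity of the wells enters only here, in a single estimate.

\subsection{Outline of the paper}
Section \ref{s:setting} contains the assumptions and the statement. Section \ref{s:1d} recalls the increasing rearrangement and applies it to the surface tension. Compactness, the upper bound and the lower bound are proved in Sections \ref{s:comp}, \ref{s:limsup} and \ref{s:liminf}.

\section{Setting of the problem and main results}\label{s:setting}

\subsection{Notation and standard tools}
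Throughout, $\Omega\subset\R^m$ is bounded and open, $m\ge1$, and $\Omega_p:=\Omega\cap(\Omega-p)$ for $p\in\R^m$. We write $|A|$ for the Lebesgue measure of $A$, and $\omega_{m-1}$ for the volume of the unit ball of $\R^{m-1}$, with $\omega_0=1$. Besides the compactness theorems of Rellich and Helly, we use the following facts from \cite{AFP}.

\begin{enumerate}[label=(T.\arabic*)]
\item\label{T1} If $\mu$ is a vector-valued Radon measure and $P$ a positive one, then for $P$-a.e.\ $y$ the ratio $\mu(B_r(y))/P(B_r(y))$ converges, as $r\to0$, to the density of the absolutely continuous part of $\mu$ with respect to $P$ (Theorem 2.22).
\item\label{T2} If each point of a bounded Borel set is the center of arbitrarily small closed balls of a given family, then a countable disjoint subfamily covers $P$-almost all of the set (Theorem 2.19).
\item\label{T3} Let $\chi=\one_E\in BV(\Omega)$ and write $D\chi=\nu|D\chi|$. Then $|D\chi|$ is the restriction of $\mathcal H^{m-1}$ to the reduced boundary of $E$ in $\Omega$. For $|D\chi|$-a.e.\ $y$, setting $H_y:=\{x:(x-y)\cdot\nu(y)>0\}$, we have as $r\to0$ (Theorem 3.59)
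\[
\frac{|D\chi|(B_r(y))}{\omega_{m-1}r^{m-1}}\to1,\qquad q_y(r):=\int_{B_r(y)}|\chi-\one_{H_y}|\,dx=o(r^m).
\]
\item\label{T4} If $\partial\Omega$ is Lipschitz, every $\chi\in BV(\Omega)$ has an extension in $BV(\R^m)$ with $|D\chi|(\partial\Omega)=0$ (Definition 3.20 and Proposition 3.21).
\end{enumerate}
Finally, if $\chi\in BV(\R^m)$ and a compact set $K$ contains the segment $[x,x+p]$ for every $x\in A$, then
\begin{equation}\label{e:transl}
\int_A|\chi(x+p)-\chi(x)|\,dx\le|p|\,|D\chi|(K).
\end{equation}
For smooth $\chi$ this follows by integrating along segments, and in general by mollification.

\subsection{Potentials and interaction kernels}
We assume the following.
\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} $W\colon\overline\Omega\times\R\to[0,\infty)$ is continuous. The zero set of $W(x,\cdot)$ is $\z(x)=\{z_1(x),z_2(x)\}$, where $z_1<z_2$ are continuous on $\overline\Omega$.
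\item\label{A2} There is $c_0>0$ such that $W(x,t)\ge c_0|t|$ whenever $|t|>1/c_0$.
\item\label{A3} $|z_i(x')-z_i(x)|\le L|x'-x|^\alpha$ for $i=1,2$, for some $L>0$ and $\alpha\in(\frac12,1]$.
\item\label{A4} $J\colon\R^m\to[0,\infty)$ is measurable and even, and $0<\Lambda:=\int_{\R^m}J(h)|h|\,dh<\infty$.
\end{enumerate}
Conditions \ref{A1}--\ref{A3} are part of hypotheses (H.1), (H.2) and (H.5) of \cite{DT}. The kernels of \cite[Theorem 2.8]{DT} are positive with $\int J(h)(1+|h|)\,dh<\infty$. Those of \cite[Theorem 2.7]{DT} are positive, have a finite first moment away from the origin, and near the origin are bounded by $C|h|^{-m-\eta}$, with $\eta<1$, plus an integrable function. Both classes therefore satisfy \ref{A4}. We set $d:=z_2-z_1$.

\subsection{The functionals and the surface tension}
Substituting $x'=x+\ep h$ in \eqref{e:intro} gives, for $u\in L^1(\Omega)$,
\[
F_\ep(u):=F_\ep(u;\Omega)=\frac1{4\ep}\int_{\R^m}J(h)\int_{\Omega_{\ep h}}|u(x+\ep h)-u(x)|^2\,dx\,dh+\frac1\ep\int_\Omega W(x,u)\,dx.
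\]
For a measurable $\gamma\colon\R\to\R$, $x\in\overline\Omega$ and $\xi\in\Sp$, let
\[
\Delta_\gamma(s):=\int_\R|\gamma(t+s)-\gamma(t)|^2\,dt,\qquad
F_x^\xi(\gamma):=\frac14\int_{\R^m}J(h)\Delta_\gamma(h\cdot\xi)\,dh+\int_\R W(x,\gamma(t))\,dt.
\]
By Fubini's theorem, the first term of $F^\xi_x$ equals $\frac14\int_{\R^2} J^\xi(t'-t)|\gamma(t')-\gamma(t)|^2dt'dt$, where $J^\xi(t):=\int_{\xi^\perp}J(y+t\xi)\,dy$. This is the form used in \cite{DT}. Let $X_a^b$ be the set of measurable functions tending to $a$ at $-\infty$ and to $b$ at $+\infty$. The surface tension is
\[
\sigma(x,\xi):=\inf\big\{F_x^\xi(\gamma):\gamma\in X_{z_1(x)}^{z_2(x)}\big\}.
\]
It is even in $\xi$, because $\Delta_\gamma$ is even.

The space $CP(\Omega;\z)$ consists of the functions $u=z_1+d\,\chi$ with $\chi\in BV(\Omega;\{0,1\})$. For such $u$, with $D\chi=\nu|D\chi|$, we define
\[
F_0(u):=\int_\Omega\sigma(x,\nu(x))\,d|D\chi|=\int_{J_u}\sigma(x,\nu_u(x))\,d\mathcal H^{m-1},
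\]
where $J_u\subset\Omega$ is the jump set of $u$. We set $F_0:=+\infty$ elsewhere in $L^1(\Omega)$. We call $u\in CP(\Omega;\z)$ \emph{extendable} if $\chi$ has an extension in $BV(\R^m)$ with $|D\chi|(\partial\Omega)=0$.

\subsection{Main result}

\begin{theorem}\label{t:main}
Assume \ref{A1}--\ref{A4}, and let $\ep_n\to0^+$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sup_nF_{\ep_n}(u_n)<\infty$, then a subsequence of $(u_n)$ converges in $L^1(\Omega)$ to an element of $CP(\Omega;\z)$.
\item For every extendable $u\in CP(\Omega;\z)$ there are $u_\ep\to u$ in $L^1(\Omega)$ such that $\limsup_{\ep\to0}F_\ep(u_\ep)\le F_0(u)$.
\item If $u_n\to u$ in $L^1(\Omega)$, then $\liminf_nF_{\ep_n}(u_n)\ge F_0(u)$.
\end{enumerate}
In particular, if $\partial\Omega$ is Lipschitz, then $F_\ep$ Gamma-converges to $F_0$ in $L^1(\Omega)$.
\end{theorem}

The last assertion follows from (ii), (iii) and \ref{T4}.

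\section{The 1D-problem}\label{s:1d}

\subsection{Increasing rearrangement}
Fix $a<b$. The inverse of a non-decreasing function $\tau\colon(a,b)\to[-\infty,\infty]$ is the non-decreasing function
\[
\tau^\sharp\colon\R\to[a,b],\qquad\tau^\sharp(t):=a+|\{s\in(a,b):\tau(s)\le t\}|.
\]
For $c\in\R$ and non-decreasing $\tau_k$ we have
\begin{equation}\label{e:inverse}
(\tau-c)^\sharp=\tau^\sharp(\cdot+c),\qquad\text{and}\qquad\tau_k\to\tau\text{ pointwise}\ \Longrightarrow\ \tau_k^\sharp\to\tau^\sharp\text{ a.e.}
\end{equation}
Indeed, dominated convergence gives $\tau_k^\sharp(t)\to\tau^\sharp(t)$ whenever $|\{\tau=t\}|=0$, which holds for all but countably many $t$.

Let $(X,\lambda)$ be a finite measure space and let $f\colon X\to[a,b]$ be measurable. The distribution function of $f$ is $\tau_f(s):=\lambda(\{f\le s\})$, and its increasing rearrangement is $f^*:=\tau_f^\sharp$. The next lemma is classical.

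\begin{lemma}\label{l:rearr}
Let $f,g\colon X\to[a,b]$ be measurable, and let $G\colon[a,b]\to[0,\infty)$ be continuous with $G(a)=G(b)=0$. Then
\[
\int_\R G(f^*)\,dt=\int_XG(f)\,d\lambda,\qquad\int_\R|f^*-g^*|^2\,dt\le\int_X|f-g|^2\,d\lambda.
\]
\end{lemma}

\begin{proof}
Since $\tau_f$ is right-continuous, for $s\in(a,b)$ the set $\{f^*\le s\}$ is a left half-line with endpoint $\tau_f(s)$. Hence $f^*$ restricted to $(0,\lambda(X))$ has the same distribution as $f$. Outside $[0,\lambda(X)]$ it takes only the values $a$ and $b$. This proves the equality. Next,
\begin{align*}
\int_X(f-g)_+^2\,d\lambda&=2\iint_{a<s<s'<b}\lambda\big(\{g\le s\}\setminus\{f\le s'\}\big)\,ds\,ds'\\
&\ge2\iint_{a<s<s'<b}\big(\tau_g(s)-\tau_f(s')\big)_+\,ds\,ds'=\int_\R(f^*-g^*)_+^2\,dt.
\end{align*}
The last equality is the first one applied to $f^*$ and $g^*$, whose sublevel sets are half-lines. Exchanging $f$ and $g$ and adding gives the inequality.
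\end{proof}

\subsection{Profiles with a bounded transition layer}
Let $\mathcal P$ be the set of non-decreasing $g\colon\R\to[0,1]$ that equal $0$ near $-\infty$ and $1$ near $+\infty$. Set $V(x,s):=W(x,z_1(x)+s\,d(x))$, so that $V(x,0)=V(x,1)=0$. For measurable $g\colon\R\to[0,1]$, let
\begin{equation}\label{e:E}
E(g;x,\xi):=F_x^\xi\big(z_1(x)+d(x)g\big)=\frac{d(x)^2}4\int_{\R^m}J(h)\Delta_g(h\cdot\xi)\,dh+\int_\R V(x,g(t))\,dt.
\end{equation}

\begin{lemma}\label{l:profiles}
We have $\sigma(x,\xi)=\inf_{g\in\mathcal P}E(g;x,\xi)$. Moreover, $\sigma$ is bounded and upper semicontinuous on $\overline\Omega\times\Sp$.
\end{lemma}

\begin{proof}
Truncating a profile to $[z_1(x),z_2(x)]$ does not increase $F_x^\xi$. So $\sigma(x,\xi)$ is the infimum of $E(g;x,\xi)$ over all $g\in X_0^1$ with values in $[0,1]$. Fix such a $g$.

Let $g_R$ equal $g$ on $[-R,R]$, $0$ on $(-\infty,-R)$, and $1$ on $(R,\infty)$. This does not increase the potential term. The increment $g_R(t+s)-g_R(t)$ equals either $0$ or $g(t+s)-g(t)$, unless $R$ or $-R$ lies between $t$ and $t+s$. The exceptional $t$ form a set of measure at most $2|s|$. On this set the increment is at most $1$ in modulus and, for fixed $s$, tends to $0$ uniformly as $R\to\infty$. By \ref{A4} and dominated convergence in $h$,
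\[
\limsup_{R\to\infty}E(g_R;x,\xi)\le E(g;x,\xi).
\]

Now let $\tau(r):=|\{t\in(-R,R):g_R(t)\le r\}|-R$ for $r\in(0,1)$, so that $\tau^\sharp\in\mathcal P$. Given $s\in\R$, take $N>R+|s|$. With respect to Lebesgue measure on $(-N,N)$, the functions $g_R$ and $g_R(\cdot+s)$ have distribution functions $\tau+N$ and $\tau+N-s$. By Lemma \ref{l:rearr} and \eqref{e:inverse}, $\Delta_{\tau^\sharp}(s)\le\Delta_{g_R}(s)$, and the potential terms of $\tau^\sharp$ and $g_R$ agree. Thus $E(\tau^\sharp;x,\xi)\le E(g_R;x,\xi)$, which proves the formula.

For $g\in\mathcal P$, the function $\Delta_g$ is continuous and $\Delta_g(s)\le\int_\R|g(t+s)-g(t)|\,dt=|s|$. Hence $E(g;\cdot,\cdot)$ is continuous on the compact set $\overline\Omega\times\Sp$, by dominated convergence. The remaining assertions follow.
\end{proof}

\section{Compactness}\label{s:comp}

The mollification in Step 2 below is the argument of \cite[Theorem 3.1]{AB2}.

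\begin{proof}[Proof of Theorem \ref{t:main}\textup{(i)}]
Let $\bar z:=(z_1+z_2)/2$ and $\chi_n:=\one_{\{u_n>\bar z\}}$, so that $z_1+d\,\chi_n$ is a well nearest to $u_n$. By \ref{A1} and \ref{A2}, for each $\delta>0$ there is $C_\delta$ such that $\dist(t,\z(x))\le\delta+C_\delta W(x,t)$ on $\overline\Omega\times\R$. Hence $u_n-(z_1+d\,\chi_n)\to0$ in $L^1(\Omega)$. It remains to show that a subsequence of $(\chi_n)$ converges in $L^1(\Omega)$ to a function in $BV(\Omega)$.

\smallskip\noindent\textbf{Step 1: An estimate for translations.}
Let $\kappa:=\frac14\min d$, and suppose that $|\bar z(x')-\bar z(x)|\le\kappa/2$. If $\chi_n(x')\ne\chi_n(x)$, then either $|u_n(x)-\bar z(x)|\le\kappa$ or $|u_n(x')-u_n(x)|\ge\kappa/2$. In the first case $W(x,u_n(x))$ is bounded below by a positive constant. Therefore
\[
|\chi_n(x')-\chi_n(x)|\le C\big(|u_n(x')-u_n(x)|^2+W(x,u_n(x))\big).
\]
Choose $R$ so that $j:=\min\{J,1\}\one_{B_R(0)}$ is not a.e.\ zero. Since $\bar z$ is uniformly continuous, for large $n$ we obtain
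\begin{equation}\label{e:jest}
\int_{\R^m}j(h)I_n(h)\,dh\le C\ep_n,\qquad I_n(h):=\int_{\Omega_{\ep_nh}}|\chi_n(x+\ep_nh)-\chi_n(x)|\,dx.
\end{equation}

\smallskip\noindent\textbf{Step 2: Mollification.}
Let $A\Subset\Omega$ be open, and let $n$ be so large that also $2R\ep_n<\dist(A,\partial\Omega)$. For $h,h'\in B_R(0)$ we have
\[
\int_A|\chi_n(x+\ep_n(h+h'))-\chi_n(x)|\,dx\le I_n(h)+I_n(h').
\]
Multiplying by $j(h)j(h')$ and using \eqref{e:jest} gives
\[
\int_{\R^m}(j*j)(h)\int_A|\chi_n(x+\ep_nh)-\chi_n(x)|\,dx\,dh\le C\ep_n,
\]
with $C$ independent of $A$. The function $j*j$ is continuous, and $(j*j)(0)=\int j^2>0$. So there is a smooth mollifier $\varrho$ with $\varrho+|\nabla\varrho|\le C\,j*j$. Set $\tilde\chi_n(x):=\int\varrho(h)\chi_n(x+\ep_nh)\,dh$ on $A$. Since $\int\varrho=1$ and $\int\nabla\varrho=0$, the last estimate yields
\[
\|\tilde\chi_n-\chi_n\|_{L^1(A)}\le C\ep_n,\qquad\|\nabla\tilde\chi_n\|_{L^1(A)}\le C.
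\]
By Rellich's theorem and a diagonal argument, a subsequence of $(\chi_n)$ converges in $L^1_{\rm loc}(\Omega)$, hence in $L^1(\Omega)$, to a characteristic function $\chi$ with $|D\chi|(\Omega)\le C$.
\end{proof}

\section{$\Gamma$-limsup upper bound}\label{s:limsup}

\begin{proof}[Proof of Theorem \ref{t:main}\textup{(ii)}]
Let $u=z_1+d\,\chi$, where $\chi\in BV(\R^m)$ and $|D\chi|(\partial\Omega)=0$. Let $P$ be the restriction of $|D\chi|$ to $\Omega$. By a diagonal argument, it suffices to construct for each $\delta\in(0,1)$ a family $(u_\ep)$ with
\begin{equation}\label{e:goal}
\limsup_{\ep\to0}\|u_\ep-u\|_{L^1(\Omega)}\le C\delta,\qquad\limsup_{\ep\to0}F_\ep(u_\ep)\le F_0(u)+C\delta,
\end{equation}
where $C$ does not depend on $\delta$.

\smallskip\noindent\textbf{Step 1: Choice of balls and profiles.}
Let $y\in\Omega$ satisfy \ref{T3} and be a Lebesgue point of $\sigma(\cdot,\nu(\cdot))$ with respect to $P$. This holds for $P$-a.e.\ $y$. By Lemma \ref{l:profiles}, there is $g_y\in\mathcal P$ with $E(g_y;y,\nu(y))<\sigma(y,\nu(y))+\delta$.

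Let $E_y(r)$ be the expression \eqref{e:E} for $g_y$ and $\nu(y)$, with $d(x)^2$ and $V(x,g_y(t))$ replaced by their maxima over $x\in\overline B_r(y)$. The integrand of the potential term vanishes outside a fixed bounded interval, so $E_y(r)\to E(g_y;y,\nu(y))$ as $r\to0$. Hence, for all small $r$, we have $\overline B_r(y)\subset\Omega$ and
\begin{equation}\label{e:ball1}
\omega_{m-1}r^{m-1}E_y(r)\le\int_{B_r(y)}\big(\sigma(x,\nu(x))+\delta\big)\,dP,\qquad q_y(r)\le\delta P(B_r(y)).
\end{equation}
Moreover, there are arbitrarily small $r$ at which the non-decreasing function $q_y$ is differentiable and
\begin{equation}\label{e:ball2}
q_y'(r)\le\delta P(B_r(y)),\qquad P(\partial B_r(y))=0.
\end{equation}
Otherwise $q_y'(r)\ge cr^{m-1}$ for some $c>0$ and a.e.\ small $r$, contradicting $q_y(r)=o(r^m)$.

By \ref{T2} there are finitely many open balls $B_i=B_{r_i}(y_i)$, with disjoint closures contained in $\Omega$, that satisfy \eqref{e:ball1}, \eqref{e:ball2} and
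\begin{equation}\label{e:K}
|D\chi|(K)<\delta,\qquad\text{where }K:=\overline\Omega\setminus\textstyle\bigcup_iB_i.
\end{equation}
This is the only place where $|D\chi|(\partial\Omega)=0$ is used. Write $g_i,q_i,H_i,\xi_i$ for $g_{y_i},q_{y_i},H_{y_i},\nu(y_i)$, and define
\[
v_\ep(x):=\begin{cases}g_i\big((x-y_i)\cdot\xi_i/\ep\big)&\text{if }x\in B_i,\\ \chi(x)&\text{if }x\in\Omega\cap K,\end{cases}
\qquad u_\ep:=z_1+d\,v_\ep.
\]
Then $\|v_\ep-\chi\|_{L^1(\Omega)}\to\sum_iq_i(r_i)\le\delta P(\Omega)$, which gives the first half of \eqref{e:goal}.

\smallskip\noindent\textbf{Step 2: The motion of the wells.}
Since $u_\ep=(1-v_\ep)z_1+v_\ep z_2$ and $0\le v_\ep\le1$, assumption \ref{A3} gives
\[
|u_\ep(x')-u_\ep(x)|\le d(x)|v_\ep(x')-v_\ep(x)|+L|x'-x|^\alpha.
\]
By Young's inequality,
\begin{equation}\label{e:straight}
F_\ep(u_\ep)\le(1+\delta)\,G_\ep+\Big(1+\frac1\delta\Big)L^2|\Omega|\int_{\{|\ep h|\le\diam\Omega\}}J(h)|h|\,|\ep h|^{2\alpha-1}\,dh,
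\end{equation}
where
\[
G_\ep:=\frac1{4\ep}\int_{\R^m}J(h)\int_{\Omega_{\ep h}}d(x)^2|v_\ep(x+\ep h)-v_\ep(x)|^2\,dx\,dh+\frac1\ep\int_\Omega V(x,v_\ep)\,dx.
\]
As $\alpha>\frac12$, the integral in \eqref{e:straight} tends to $0$ by dominated convergence.

\smallskip\noindent\textbf{Step 3: The energy inside the balls.}
Every hyperplane section of $B_i$ has area at most $\omega_{m-1}r_i^{m-1}$. Hence, for measurable $f\ge0$,
\[
\frac1\ep\int_{B_i}f\big((x-y_i)\cdot\xi_i/\ep\big)\,dx\le\omega_{m-1}r_i^{m-1}\int_\R f(t)\,dt.
\]
Apply this to $f(t)=|g_i(t+h\cdot\xi_i)-g_i(t)|^2$ and to $f(t)=\max_{x\in\overline B_i}V(x,g_i(t))$, and note that $V(x,v_\ep)=0$ outside the balls. It follows that the potential term of $G_\ep$, together with all pairs $x,x+\ep h$ lying in a common ball, contributes at most
\begin{equation}\label{e:inside}
\sum_i\omega_{m-1}r_i^{m-1}E_{y_i}(r_i)\le F_0(u)+\delta P(\Omega).
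\end{equation}

\smallskip\noindent\textbf{Step 4: The remaining interactions.}
Fix $h$. Let $A_\ep$ be the set of $x\in\Omega_{\ep h}$ such that $x$ and $x':=x+\ep h$ do not lie in a common ball. For $x\in A_\ep$ the segment $[x,x']$ meets $K$, so it lies in $K_\ep:=\{\dist(\cdot,K)\le\ep|h|\}$. If one of its endpoints belongs to $B_i$, that endpoint lies in the shell $S_i:=\{p\in B_i:|p-y_i|\ge r_i-\ep|h|\}$. We have
\[
|v_\ep(x')-v_\ep(x)|^2\le|\chi(x')-\chi(x)|+|v_\ep-\chi|(x')+|v_\ep-\chi|(x),
\]
and $v_\ep=\chi$ outside the balls. So \eqref{e:transl} gives
\[
R_\ep(h):=\frac1\ep\int_{A_\ep}|v_\ep(x+\ep h)-v_\ep(x)|^2\,dx\le|h|\,|D\chi|(K_\ep)+\frac2\ep\sum_i\int_{S_i}|v_\ep-\chi|\,dx.
\]
In particular, $R_\ep(h)\le C'|h|$ with $C'$ independent of $\ep$ and $h$.

Now let $\ep\to0$. Since $K$ is compact, $|D\chi|(K_\ep)\to|D\chi|(K)$. In $B_i$ we have $v_\ep=\one_{H_i}$ outside a slab of width $O(\ep)$ around $\partial H_i$. In polar coordinates one sees that this slab meets $S_i$ in a set of measure $o(\ep)$. Therefore
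\[
\frac1\ep\int_{S_i}|v_\ep-\chi|\,dx=\frac{q_i(r_i)-q_i(r_i-\ep|h|)}{\ep}+o(1)\longrightarrow|h|\,q_i'(r_i).
\]
By \eqref{e:ball2} and \eqref{e:K}, $\limsup_\ep R_\ep(h)\le\delta(1+2P(\Omega))|h|$. The bound $R_\ep(h)\le C'|h|$ and \ref{A4} allow us to apply the reverse Fatou lemma in $h$. Together with \eqref{e:inside}, this yields
\[
\limsup_{\ep\to0}G_\ep\le F_0(u)+\delta P(\Omega)+\tfrac14\Lambda\,(\max d^2)\,\delta\,(1+2P(\Omega)).
\]
In view of \eqref{e:straight}, this proves \eqref{e:goal}.
\end{proof}

The next two remarks concern the boundary and are not needed for Theorem \ref{t:main}.

\begin{remark}[Other domains]\label{r:approx}
Assertion (ii) also holds for $u=z_1+d\,\chi\in CP(\Omega;\z)$ whenever there are extendable $u_k=z_1+d\,\chi_k$ with $\chi_k\to\chi$ in $L^1(\Omega)$ and $|D\chi_k|(\Omega)\to|D\chi|(\Omega)$. Indeed, Reshetnyak's theorem \cite[Theorem 2.39]{AFP} then gives
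\[
\int_\Omega f(x,\nu_k)\,d|D\chi_k|\to\int_\Omega f(x,\nu)\,d|D\chi|
\]
for every bounded continuous $f$. By Lemma \ref{l:profiles}, $\sigma$ is a decreasing limit of such functions. Thus $\limsup_kF_0(u_k)\le F_0(u)$, and a diagonal argument concludes.

The proof of \cite[Theorem 6.6]{DT} starts from such a sequence, given by polyhedral sets whose boundaries are transversal to $\partial\Omega$, that is, meet it in an $\mathcal H^{m-1}$-null set. These are extendable. So Gamma-convergence holds on every domain where that approximation exists.
\end{remark}

\begin{remark}[A condition on the boundary is necessary]\label{r:slit}
We first check that $\sigma>0$. If $g\in\mathcal P$ and $\ell:=|\{\frac14<g<\frac34\}|$, then $\Delta_g(s)\ge\frac14(|s|-\ell)_+$. Hence
\[
E(g;x,\xi)\ge c\Big(\ell+\int_{\R^m}J(h)(|h\cdot\xi|-\ell)_+\,dh\Big),
\]
with $c>0$ independent of $g$. The right-hand side has a positive infimum over $\ell\ge0$.

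Now let $Q:=(-1,1)^2$, and consider the bounded connected open set $\Omega:=Q\setminus([0,1)\times\{0\})$. Take $W$ independent of $x$, and let $u=z_2$ for $x_2>0$ and $u=z_1$ for $x_2<0$. Since $|Q\setminus\Omega|=0$, we have $F_\ep(\cdot;\Omega)=F_\ep(\cdot;Q)$. By Theorem \ref{t:main}(iii) on $Q$, every family $u_\ep\to u$ satisfies $\liminf_\ep F_\ep(u_\ep;\Omega)\ge2\sigma(e_2)$. On $\Omega$, however, $F_0(u)=\sigma(e_2)$. So $u$ has no recovery sequence.
\end{remark}

\section{The $\Gamma$-liminf inequality}\label{s:liminf}

\begin{proof}[Proof of Theorem \ref{t:main}\textup{(iii)}]
We may assume that $F_{\ep_n}(u_n)$ has a finite limit. By (i), $u=z_1+d\,\chi$ with $\chi\in BV(\Omega;\{0,1\})$. Write $F_{\ep_n}(u_n)=\mu_n(\Omega)$, where the measure $\mu_n$ has density
\[
x\mapsto\frac1{4\ep_n}\int_{\{h:\,x+\ep_nh\in\Omega\}}J(h)|u_n(x+\ep_nh)-u_n(x)|^2\,dh+\frac1{\ep_n}W(x,u_n(x)).
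\]
Along a subsequence, $\mu_n$ converges weakly* in $\Omega$ to a measure $\mu$. Let $\theta$ be the density of the absolutely continuous part of $\mu$ with respect to $|D\chi|$. Then $\lim_nF_{\ep_n}(u_n)\ge\mu(\Omega)\ge\int_\Omega\theta\,d|D\chi|$. By \ref{T1}, it suffices to prove that
\begin{equation}\label{e:density}
\theta(x_0)\ge\sigma(x_0,\xi)
\end{equation}
at every $x_0$ in the support of $|D\chi|$ for which
\[
\frac{\mu(B_r(x_0))}{|D\chi|(B_r(x_0))}\to\theta(x_0)<\infty,\qquad\frac{D\chi(B_r(x_0))}{|D\chi|(B_r(x_0))}\to\xi\in\Sp\qquad\text{as }r\to0.
\]
Fix such a point, and set $a:=z_1(x_0)$ and $b:=z_2(x_0)$.

\smallskip\noindent\textbf{Step 1: Localization.}
Take balls $U_k:=B_{r_k}(x_0)\Subset\Omega$ with $r_k\to0$. Choose $\varphi_k\in C_c^\infty(U_k)$ non-negative, radially non-increasing about $x_0$, and such that $\int\varphi_k\,d|D\chi|=1$. The superlevel sets of $\varphi_k$ are balls centered at $x_0$. So the layer-cake formula gives $\int\varphi_k\,d\mu\to\theta(x_0)$ and
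\begin{equation}\label{e:normal}
-\int_\Omega\chi\nabla\varphi_k\,dx=\int_\Omega\varphi_k\,dD\chi\to\xi.
\end{equation}
Let $M_k:=\|\nabla\varphi_k\|_\infty+\|\nabla^2\varphi_k\|_\infty$. Passing to a sufficiently fast subsequence of $(u_n)$, which we index by $k$, we can arrange that
\begin{equation}\label{e:diag}
\int_\Omega\varphi_k\,d\mu_k\to\theta(x_0),\qquad M_k\big(\ep_k+\|u_k-u\|_{L^1(\Omega)}\big)\to0.
\end{equation}

Let $\lambda_k:=\ep_k^{-1}\varphi_k\,dx$, and let $T$ be the truncation to $[a,b]$. Given $h\in\R^m$, for large $k$ the function $f_k^h:=T\big(u_k(\cdot+\ep_kh)\big)$ is defined on $U_k$. For $s\in(a,b)$ set
\[
\tau_k^h(s):=\lambda_k(\{f_k^h\le s\})-\lambda_k\big(\{f_k^0\le\tfrac{a+b}2\}\big),\qquad\gamma_k^h:=(\tau_k^h)^\sharp.
\]
Thus $\gamma_k^h$ is the increasing rearrangement of $f_k^h$ with respect to $\lambda_k$, translated by a constant that does not depend on $h$.

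\smallskip\noindent\textbf{Step 2: Translations shift the distribution function.}
We claim that
\begin{equation}\label{e:shift}
\tau_k^h(s)-\tau_k^0(s)\to-h\cdot\xi\qquad\text{for every }h\in\R^m\text{ and }s\in(a,b).
\end{equation}
A change of variables gives
\[
\tau_k^h(s)-\tau_k^0(s)=\int_\Omega\psi_k\one_{\{u_k\le s\}}\,dx,\qquad\psi_k(x):=\frac{\varphi_k(x-\ep_kh)-\varphi_k(x)}{\ep_k}.
\]
The supports of the functions $\psi_k$ shrink to $x_0$, and
\[
|\psi_k|\le M_k|h|,\qquad|\psi_k+h\cdot\nabla\varphi_k|\le M_k\ep_k|h|^2.
\]
By continuity of the wells, there is $\kappa>0$ with $z_1+\kappa\le s\le z_2-\kappa$ near $x_0$. In that neighborhood,
\[
|\one_{\{u_k\le s\}}-(1-\chi)|\le\kappa^{-1}|u_k-u|.
\]
Hence, by \eqref{e:diag},
\[
\int_\Omega\psi_k\one_{\{u_k\le s\}}\,dx=-\int_\Omega(1-\chi)\,h\cdot\nabla\varphi_k\,dx+o(1)=h\cdot\int_\Omega\chi\nabla\varphi_k\,dx+o(1).
\]
Now \eqref{e:shift} follows from \eqref{e:normal}.

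\smallskip\noindent\textbf{Step 3: The limiting profile.}
By Helly's theorem, along a subsequence $\tau_k^0$ converges pointwise to a non-decreasing function $\tau\colon(a,b)\to[-\infty,\infty]$. Let $\gamma:=\tau^\sharp$. By \eqref{e:shift} and \eqref{e:inverse},
\[
\gamma_k^h\to\gamma(\cdot+h\cdot\xi)\quad\text{a.e.\ in }\R,\text{ for every }h\in\R^m.
\]
Since $T$ is $1$-Lipschitz, Lemma \ref{l:rearr} and Fatou's lemma give, for every $h$,
\begin{equation}\label{e:lower1}
\liminf_k\int_{\Omega_{\ep_kh}}|u_k(x+\ep_kh)-u_k(x)|^2\,d\lambda_k\ge\liminf_k\int_\R|\gamma_k^h-\gamma_k^0|^2\,dt\ge\Delta_\gamma(h\cdot\xi).
\end{equation}

Next, let $W_k(t):=\min_{x\in\overline U_k}W(x,t)$. This function is continuous, vanishes at $a$ and $b$, and converges to $W(x_0,\cdot)$ uniformly on $[a,b]$. Moreover, $W(x,t)\ge W_k(T(t))$ on $U_k\times\R$. Lemma \ref{l:rearr} and Fatou's lemma now give
\begin{equation}\label{e:lower2}
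\liminf_k\int_\Omega W(x,u_k)\,d\lambda_k\ge\liminf_k\int_\R W_k(\gamma_k^0)\,dt\ge\int_\R W(x_0,\gamma)\,dt.
\end{equation}
Multiply \eqref{e:lower1} by $J(h)/4$, integrate in $h$ using Fatou's lemma, and add \eqref{e:lower2}. By \eqref{e:diag} we obtain
\[
\theta(x_0)=\lim_k\int_\Omega\varphi_k\,d\mu_k\ge F_{x_0}^\xi(\gamma).
\]

It remains to check that $\gamma\in X_a^b$. The function $\gamma$ is non-decreasing. Since $\tau(\frac{a+b}2)=0$, we have $\gamma\le\frac{a+b}2$ on $(-\infty,0)$ and $\gamma\ge\frac{a+b}2$ on $(0,\infty)$. Since $\int_\R W(x_0,\gamma)\,dt\le\theta(x_0)<\infty$, the limits of $\gamma$ at $\mp\infty$ are zeros of $W(x_0,\cdot)$, so they are $a$ and $b$. This proves \eqref{e:density} and completes the proof of Theorem \ref{t:main}.
\end{proof}

\begin{remark}
The proofs of (i) and of \eqref{e:density} use neither \ref{A3} nor the finiteness of $\Lambda$. They hold for continuous wells and for every even measurable kernel $J\ge0$ that is not a.e.\ zero. In particular, they apply to the more singular kernels allowed in the lower bound of \cite[Theorem 7.5]{DT}.
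\end{remark}

\end{document}
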